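\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\var{\operatorname{Var}}

\title[Limit laws for a fixed rotation]{Limit laws for the discrepancy of a fixed circle rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of visits of an orbit of a fixed irrational rotation to a fixed interval, the starting point being random. Under any normalization, every limit law is either atomic or an infinitely divisible law convolved with laws of one explicit type. For almost every rotation and interval all such convolutions occur. The limits are all atomic or Gaussian for almost every interval exactly when the rotation is of bounded type. This answers, for the circle, two questions of Dolgopyat and Fayad.
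\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results.}
A classical way to measure the equidistribution of an irrational rotation of $\T=\R/\Z$ is to count the visits of its orbits to an interval. For an irrational $\alpha\in(0,1)$ and for $\beta\in(0,1)$, let
\begin{equation}\label{eqD}
D_N(x)=\sum_{n=0}^{N-1}\varphi(x+n\alpha),\qquad \varphi=\one_{[0,\beta)}-\beta .
\end{equation}
Kesten \cite{K} proved that $D_N/\ln N$ has a Cauchy limit when both $x$ and $\alpha$ are random. Here $\alpha$ and $\beta$ are fixed, and only $x$ is random, with the uniform distribution. The behavior of $D_N$ then depends strongly on $N$, and one has to pass to subsequences. We call a probability measure a \emph{limit law} of $(\alpha,\beta)$ if it is the weak limit of the laws of $D_{N_j}/b_j$ for some $N_j\to\infty$ and some $b_j>0$.

Dolgopyat and Fayad \cite[Section 3.2, Questions 13 and 14 of the arXiv version]{DF} asked which limit laws can appear, and how they depend on the arithmetic of $\alpha$. They asked in particular whether the limit laws are all atomic or Gaussian, for almost every interval, if and only if $\alpha$ is of bounded type, that is, has bounded partial quotients.

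We say that a law is \emph{elementary} if it is a convex combination of the uniform law on a compact interval and of the point masses at the two endpoints. Point masses are included. Let $\cL$ be the class of all weakly convergent convolutions
\[
\nu*\mu_1*\mu_2*\cdots,\qquad \nu\text{ infinitely divisible},\quad \mu_i\text{ elementary}.
\]

\begin{theo}\label{ThType}
(a) If $\alpha$ is of bounded type, then for every $\beta$ each limit law of $(\alpha,\beta)$ is atomic or Gaussian.

(b) If $\alpha$ is not of bounded type, then for almost every $\beta$ each elementary law of zero mean is a limit law of $(\alpha,\beta)$. In particular, the uniform law on $[-1,1]$ is one.
\end{theo}

\begin{theo}\label{ThAll}
(a) For all $\alpha$ and $\beta$, each limit law obtained with $b_j\to\infty$ belongs to $\cL$. Any other limit law is atomic.

(b) Suppose that every finite word occurs in the continued fraction of $\alpha$, as is the case for almost every $\alpha$. Then for almost every $\beta$ each law in $\cL$ is a limit law of $(\alpha,\beta)$.
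\end{theo}

\begin{rema}
Thus, for a typical pair $(\alpha,\beta)$, the limit laws include the Poisson laws, all stable laws, and the natural measure on the middle third Cantor set. On the other hand, $\cL$ does not contain every law. A law carried by three points which are not in arithmetic progression is indecomposable, and it is neither elementary nor infinitely divisible.
\end{rema}

In the bounded type case the Central Limit Theorem (CLT) extends to all observables of bounded variation.

\begin{theo}\label{ThBV}
Let $\alpha$ be of bounded type. Define $D_N$ by the sum in \eqref{eqD}, with $\varphi$ any real function of bounded variation and zero mean, and put $\sigma_N=\|D_N\|_2$. There is $C=C(\alpha,\varphi)$ such that, whenever $\sigma_N>0$,
\[
\sup_z\Big|\P(D_N\le z\sigma_N)-\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-u^2/2}du\Big|\le C\sigma_N^{-1/4}.
\]
If $\varphi$ is not an $L^2$ coboundary, then $\sigma_N\to\infty$ along a set of $N$ of density one.
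\end{theo}

For an interval, the last hypothesis means that $\beta\notin\Z\alpha+\Z$, see \cite{Pe}.

\begin{rema}
The closest earlier results produce Gaussian limits along suitable times. Huveneers \cite{Hu} found such times for $\beta=1/2$ and every irrational $\alpha$. Conze, Isola and Le Borgne \cite{CIL} did so for rotations with unbounded partial quotients, by comparison with lacunary series. Conze and Le Borgne \cite{CL} proved a CLT for step functions along a set of times of density one, for a class of rotations which includes those of bounded type, under a Diophantine condition on the discontinuities. Theorems \ref{ThType}(a) and \ref{ThAll}(a) concern \emph{every} sequence of times, including those along which the variance grows arbitrarily slowly or is not the right normalization. Theorem \ref{ThBV} needs no Diophantine condition on the discontinuities. The problem in which $N$ is random and $x$ is fixed is a different one, see \cite{Be,BU}. The first of the two questions of \cite{DF} is also posed for higher dimensional tori, which we do not treat.
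\end{rema}

\subsection{Plan of the paper.}
In Section \ref{ScModel} we state a theorem which replaces $D_N$, uniformly in all the parameters, by a sum of independent variables read off from the continued fraction of $\alpha$. Theorems \ref{ThType} and \ref{ThAll} are deduced from it in Section \ref{ScRed}. Its proof rests on an abstract inequality for characteristic functions, given in Section \ref{ScAbs}, and on a reverse martingale attached to the towers of the rotation, constructed in Section \ref{ScTow}. The two are combined in Section \ref{ScProof}. Section \ref{ScBV} deals with functions of bounded variation, and Section \ref{ScVar} with variances. The appendix describes the class $\cL$.

\section{An independent model for the discrepancy.}\label{ScModel}

\subsection{Notation}
Write $\alpha=[0;a_1,a_2,\dots]$ and set
\begin{gather*}
q_{-1}=0,\quad q_0=1,\quad q_{k+1}=a_{k+1}q_k+q_{k-1},\\
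\delta_{-1}=1,\quad \delta_0=\alpha,\quad \delta_{k+1}=\delta_{k-1}-a_{k+1}\delta_k .
\end{gather*}
Then $q_k\alpha\equiv(-1)^k\delta_k \pmod 1$, $\;q_k\delta_{k-1}+q_{k-1}\delta_k=1$ and $q_{k+2}\ge2q_k$ for $k\geq0$. Hence
\[
A_k:=\frac1{q_k\delta_k}\in(a_{k+1},a_{k+1}+2),\qquad \sum_{j\le k}q_j\le4q_k .
\]
We write $\|s\|$ for the distance from $s$ to $\Z$, and $V(F)$ for the total variation of $F$, taken on $\T$ unless another domain is specified. The Denjoy--Koksma inequality \cite{He} states that
\begin{equation}\label{DK}
\Big|\sum_{n=0}^{q_k-1}F(x+n\alpha)-q_k\int_\T F\Big|\le V(F).
\end{equation}
Implied constants are absolute unless stated otherwise. The variables $U,U_0,U_1,\dots$ are uniform on $\T$, the variable $Z$ has law $\cN(0,1)$, and all of them are independent.

For $s,t\in[0,1]$ define a $1$-Lipschitz function of zero mean on $\T$ by
\[
T_{s,t}(y)=\int_y^{y+s}\big(\one_{[0,t)}(\{u\})-t\big)\,du .
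\]
Replacing $s$ by $1-s$, or $t$ by $1-t$, changes the sign of $T_{s,t}$ and translates its argument. If $s,t\le1/2$, then $T_{s,t}(y)+st$ is the length of the intersection of the arcs $[y,y+s]$ and $[0,t]$. This gives the following description.

\begin{lemm}\label{LmShape}
Let $A>0$, $m=\min(\|s\|,\|t\|)$, $\rho=\max(\|s\|,\|t\|)$ and $h=Am$. Then
\[
AT_{s,t}=\eps(B-h\rho),\qquad \eps=\pm1,\quad 0\le B\le h,\quad V(B)=2h .
\]
The law of $B(U)$ is the mixture of the point mass at $0$, the point mass at $h$ and the uniform law on $[0,h]$, with weights $1-\rho-m$, $\rho-m$ and $2m$.
\end{lemm}

In particular $\P(B(U)\ge3h/4)\ge\rho/2$ and $\P(B(U)\le h/2)\ge1/2$. So if $Y=AT_{s,t}(U)$ and $Y'$ is an independent copy of $Y$, then
\begin{equation}\label{eqSpread}
|Y|\le h,\qquad \P(|Y-Y'|\ge h/4)\ge\rho/4,\qquad \var Y\asymp h^2\rho .
\end{equation}
The lemma also shows that the laws of $AT_{s,t}(U)$, with $A>0$ and $s,t\in(0,1)$, are dense among the elementary laws of zero mean.

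Given $\alpha,\beta,N$, put
\[
s_k=\{q_kN\alpha\},\qquad t_k=\{q_k\beta\},\qquad Y_k=(-1)^kA_kT_{s_k,t_k},
\]
\[
h_k=A_k\min(\|s_k\|,\|t_k\|),\qquad \rho_k=\max(\|s_k\|,\|t_k\|).
\]
By Lemma \ref{LmShape} we can write $Y_k=\eps_k(B_k-h_k\rho_k)$. Note that $h_k\le A_k\rho_k$ and $h_k\le N/q_k$. The second bound shows that, for $b\ge1$, the set
\[
\cK=\{k\ge0:\ h_k>b^{2/3}\}
\]
is finite.

\subsection{Results for arbitrary parameters}
In the next two statements $\alpha,\beta,N,b$ may all depend on an index $j$, which we omit. We write $D=D_N$ and $\sigma=\|D\|_2$.

\begin{theo}\label{ThModel}
For all $\alpha,\beta,N$ and $b\ge1$ there is $\tau\ge0$ such that
\[
S=\tau Z+\sum_{k\in\cK}Y_k(U_k)
\]
has the following properties.

(a) Along any sequence of parameters with $b\to\infty$, the variable $D/b$ converges in distribution if and only if $S/b$ does, and the limits coincide.

(b) $\sigma^2=(1+O(b^{-2/3}))\var S$.
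\end{theo}

No assumption relating $b$ to $\sigma$ is made in (a). Taking $b=\sigma$ gives a criterion for the CLT.

\begin{coro}\label{CrLind}
Along any sequence of parameters, $D/\sigma$ converges in distribution to $\cN(0,1)$ if and only if $\sigma\to\infty$ and, for every $\kappa>0$,
\begin{equation}\label{eqLind}
\sum_{k:\,h_k>\kappa\sigma}h_k^2\rho_k=o(\sigma^2).
\end{equation}
\end{coro}

\section{Resonances and limit laws.}\label{ScRed}

In this section we deduce Theorems \ref{ThType} and \ref{ThAll} from Theorem \ref{ThModel}.

\subsection{Restrictions on the limit laws.}
The variable $D_{N_j}/b_j$ takes its values in an arithmetic progression of step $1/b_j$. If $b_j$ has a bounded subsequence, any limit is therefore atomic. So let $b_j\to\infty$.

By Theorem \ref{ThModel}(a), the limit is also the limit of $S/b_j$. The law of $S/b_j$ belongs to $\cL$, and $\cL$ is weakly closed by Lemma \ref{LmClass}. This proves Theorem \ref{ThAll}(a).

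If $\alpha$ is of bounded type, then $h_k\le A_k$ is bounded, so $\cK$ is empty for large $j$. The limit is then a limit of centered normal laws, and so it is normal or a point mass. This proves Theorem \ref{ThType}(a).

\subsection{One resonance.}
The following approximation is classical in spirit; compare \cite{CIL}.

\begin{lemm}\label{LmRes}
For $z\in\T$ and any integer $0\le r\le A_k$,
\[
\sum_{i=0}^{r-1}D_{q_k}(z+i\delta_k)=A_kT_{r/A_k,\,t_k}(q_kz)+O(1).
\]
\end{lemm}

\begin{proof}
Drop the index $k$ and let $\Phi(y)=\one_{[0,t)}(\{y\})-t$. We have $\sum_{n<q}\varphi(x+n/q)=\Phi(qx)$. The points $n\alpha$ with $0\le n<q$ lie within $\delta$ of distinct multiples of $1/q$. Hence $D_q(x)=\Phi(qx)$, unless $qx$ is within $q\delta=1/A$ of $0$ or of $t$ modulo $1$. Both sides are bounded by $2$.

For $x=z+i\delta$ we have $qx=qz+i/A$, so only $O(1)$ indices $i<r$ are exceptional. Finally, $A^{-1}\sum_{i<r}\Phi(qz+i/A)$ is a Riemann sum for $T_{r/A,t}(qz)$, with error $O(1/A)$.
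\end{proof}

Since $D_{rq_k}(x)=\sum_{i<r}D_{q_k}(x+(-1)^ki\delta_k)$, it follows that
\begin{equation}\label{eqOne}
D_{rq_k}(x)=A_kT_{r/A_k,\,t_k}(q_kx+y)+O(1)
\end{equation}
for some $y$ which does not depend on $x$.

\subsection{Realizing a given law.}

\begin{lemm}\label{LmReal}
Fix $m\ge1$. Suppose that there are $k=k(j)$ and $b_j\to\infty$ such that $A_{k+i}/b_j\to c_i>0$ for $0\le i<m$. Then for almost every $\beta$, and all $u_i,v_i\in(0,1)$, the law of $\sum_{i<m}c_iT_{u_i,v_i}(U_i)$ is a limit law of $(\alpha,\beta)$.
\end{lemm}

\begin{proof}
Both $q_k$ and the ratios $q_{k+i+1}/q_{k+i}$ tend to infinity. So $|\sum_il_iq_{k+i}|\to\infty$ for each nonzero $l\in\Z^m$. By the Riemann--Lebesgue lemma, if $x$ has any fixed absolutely continuous law, then $(q_{k+i}x+y_{i,j})_{i<m}$ becomes equidistributed in $\T^m$, whatever the constants $y_{i,j}$ are.

Let $O\subset\T^m$ be a nonempty open box and fix $j_0$. Consider the set of $\beta$ such that $(q_{k+i}\beta)_{i<m}\notin O$ for all $j\ge j_0$. If it had positive measure, the uniform law on it would contradict the previous paragraph. Thus, for almost every $\beta$, each point of $\T^m$ is a limit point of $(t_{k+i})_{i<m}$.

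Fix such a $\beta$ and pass to a subsequence along which $t_{k+i}\to v_i$ for all $i$. Put $r_i=\lfloor u_iA_{k+i}\rfloor$ and $N_j=\sum_ir_iq_{k+i}$. By \eqref{eqOne},
\[
D_{N_j}(x)=\sum_{i<m}A_{k+i}T_{r_i/A_{k+i},\,t_{k+i}}(q_{k+i}x+y_{i,j})+O(m).
\]
Now divide by $b_j$, and use the first paragraph and the joint continuity of $T_{s,t}(y)$.
\end{proof}

The set of limit laws of $(\alpha,\beta)$ is invariant under dilations, and it is weakly closed by a diagonal argument. If $\alpha$ is not of bounded type, Lemma \ref{LmReal} applies with $m=1$ and $b_j=A_{k(j)}\to\infty$. This proves Theorem \ref{ThType}(b).

Under the hypothesis of Theorem \ref{ThAll}(b), the word $(jc_0,\dots,jc_{m-1})$ occurs in the continued fraction of $\alpha$ for all positive integers $j,m,c_i$. So Lemma \ref{LmReal} applies to each of the countably many integer vectors $(c_i)$. Hence, for almost every $\beta$, all finite convolutions of elementary laws of zero mean are limit laws. Every point mass is a weak limit of two-point laws of zero mean, so the restriction on the mean can be dropped. Theorem \ref{ThAll}(b) now follows from Lemma \ref{LmClass}.

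\section{An abstract theorem}\label{ScAbs}

\subsection{The statement}
Let $\cF_0\supset\cF_1\supset\dots\supset\cF_n$ be $\sigma$-algebras on a probability space, and let $\eta\ge0$. For $0\le k<n$, let $u_k,v_k,w_k$ be bounded complex $\cF_k$-measurable variables such that:
\begin{enumerate}
\item[(H1)] $|u_k|=1$ and $u_k=1+v_k+w_k$;
\item[(H2)] $\E(v_k|\cF_{k+1})=0$;
\item[(H3)] $\|\E(w_k|\cF_l)-\E w_k\|_\infty\le\eta\,2^{-(l-k)/2}$ for $k<l\le n$.
\end{enumerate}
Put $G=\sum_{k<n}(\|v_k\|_2^2+\|w_k\|_1)$.

\begin{theo}\label{ThAbs}
For every $\cF_n$-measurable $\Pi$ with $|\Pi|\le1$,
\[
\Big|\E\Big(\Pi\prod_{k<n}u_k\Big)-\E\Pi\prod_{k<n}\E u_k\Big|\ll\eta^{1/2}G+\eta G+\eta .
\]
\end{theo}

The point is that the bound does not involve $n$, and that the individual factors need not be close to $1$. The idea of comparing a martingale with a sum of independent variables through conditional characteristic functions goes back to the principle of conditioning \cite{Ja}.

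\subsection{Proof of Theorem \ref{ThAbs}}
Set
\[
\Pi_k=\Pi\prod_{k\le l<n}u_l,\qquad r_k=\E(w_k|\cF_{k+1})-\E w_k,\qquad c_k=\prod_{l<k}\E u_l .
\]
Then $|c_k|\le1$, and $\E\Pi_k=\E u_k\,\E\Pi_{k+1}+\E(r_k\Pi_{k+1})$ by (H1) and (H2). The difference to be estimated is therefore $\sum_kc_k\E(r_k\Pi_{k+1})$. We insert
\[
\Pi_{k+1}=\Pi+\sum_{k<l<n}(w_l+v_l)\Pi_{l+1}.
\]
By (H3), the terms containing $\Pi$ alone contribute $O(\eta)$. Since $w_l\Pi_{l+1}$ is $\cF_l$-measurable, the terms containing $w_l$ contribute $O(\eta\sum_l\|w_l\|_1)=O(\eta G)$.

It remains to bound the terms containing $v_l$. Let $R=\sum_{k<n}c_kr_k$. For $k\ge l$ the variable $r_k$ is $\cF_{l+1}$-measurable, so $\E(r_kv_l\Pi_{l+1})=0$ by (H2). The remaining terms thus add up to
\[
\sum_l\E(Rv_l\Pi_{l+1})=\sum_l\E\Big(\big[\E(R|\cF_l)-\E(R|\cF_{l+1})\big]v_l\Pi_{l+1}\Big).
\]
The brackets are orthogonal, so this is at most $\|R\|_2G^{1/2}$ in absolute value. Using (H3) once more,
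\[
\|R\|_2^2\le2\sum_{k\le l}\|\E(r_k|\cF_{l+1})\|_\infty\|r_l\|_1\ll\eta G .
\]
This completes the proof. \qed

\section{Preliminaries on towers and martingales.}\label{ScTow}

We use a reverse martingale decomposition in the manner of Gordin \cite{Go}, along the Ostrowski expansion of $x$. This expansion underlies the Markov coding used for random $N$ in \cite{BU}. Martingale decompositions for sequences of expanding maps were developed in \cite{CR}. For such sequences and uniformly bounded observables, the CLT under the sole condition that the variance diverges is known, with sharp rates \cite{DH}. In our setting the observables are not uniformly bounded unless $\alpha$ is of bounded type.

\subsection{The filtration}
For $x\in[0,1)$, define $x_0=x$, and let $x_{k+1}\in[0,\delta_k)$ be the remainder of $x_k$ modulo $\delta_k$. Let $\cF_k$ be the $\sigma$-algebra generated by $x_k$. These $\sigma$-algebras decrease.

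\begin{lemm}\label{LmTow}
(a) There are intervals of integers $I_k\subset I_k^+$, of cardinalities $q_k$ and $q_k+q_{k-1}$, with the following property. For $y\in[0,\delta_{k-1})$, the fiber $\{x:x_k=y\}$ equals $y+I_k^+\alpha$ if $y<\delta_k$, and equals $y+I_k\alpha$ otherwise.

(b) If $g$ has variation $V_0$ on $[0,\delta_{k-1})$, then $V(g(x_k))\ll q_kV_0$.

(c) If $F$ has bounded variation on $\T$, then
\[
\|\E(F|\cF_k)-\E F\|_\infty\le2V(F)/q_k,\qquad V(\E(F|\cF_k))\ll V(F).
\]
\end{lemm}

\begin{proof}
(a) We show by induction that moreover $I_k^+$ extends $I_k$ in the direction $(-1)^{k-1}$. For $k=0$ take $I_0=I_0^+=\{0\}$. If $x_{k+1}=y$, then $x_k=y+i\delta_k$ with $0\le i<a_{k+1}$, and $i=a_{k+1}$ is also allowed exactly when $y<\delta_{k+1}$. Only $i=0$ gives a point below $\delta_k$. As $\delta_k\equiv(-1)^kq_k\alpha$, we may take
\[
I_{k+1}=I_k^+\cup\bigcup_{1\le i<a_{k+1}}\big(I_k+(-1)^kiq_k\big),\qquad
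I_{k+1}^+=I_{k+1}\cup\big(I_k+(-1)^ka_{k+1}q_k\big).
\]

(b) By (a), the circle is the disjoint union of the arcs $n\alpha+[0,\delta_{k-1})$, $n\in I_k$, and $n\alpha+[0,\delta_k)$, $n\in I_k^+\setminus I_k$. There are at most $2q_k$ of them, and on each one the map $x\mapsto x_k$ is a translation.

(c) It follows that $\E(F|\cF_k)=g(x_k)$, where $g(y)$ is the average of $F$ over the fiber of $y$. The first bound follows from \eqref{DK}, applied to $q_k$ and to $q_{k-1}$. On each of $[0,\delta_k)$ and $[\delta_k,\delta_{k-1})$, the function $g$ is an average of at least $q_k$ restrictions of $F$ to disjoint arcs. So its variation there is at most $V(F)/q_k$. Its jump at $\delta_k$ is controlled by the first bound, and we conclude by (b).
\end{proof}

\subsection{The martingale}
In this subsection $\varphi$ is any real function of zero mean with $V(\varphi)\le2$, and $D=D_N$. Put
\[
M_k=\E(D|\cF_k),\qquad d_k=M_k-M_{k+1},\qquad f_k=D(x_k)-D(x_{k+1}).
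\]
By Lemma \ref{LmTow}(c), $M_n\to0$ uniformly. Hence $D=\sum_kd_k$ and $\sigma^2=\sum_k\E d_k^2$.

\begin{lemm}\label{LmMart}
Uniformly in $N$, we have
\[
d_k=f_k-\E f_k+O(1),\qquad |d_k|\ll a_{k+1},\qquad V(d_k)\ll q_{k+1}.
\]
\end{lemm}

\begin{proof}
Let $\Delta(y)=D(y+\delta_k)-D(y)$. The cocycle identity
\[
D(z+q_k\alpha)-D(z)=D_{q_k}(z+N\alpha)-D_{q_k}(z)
\]
gives
\begin{equation}\label{eqDelta}
\Delta(y)=(-1)^k\big(D_{q_k}(z+N\alpha)-D_{q_k}(z)\big),
\end{equation}
where $z=y$ for even $k$, and $z=y+\delta_k$ for odd $k$. By \eqref{DK}, $|\Delta|\le4$. The first $q_k$ iterates of a half-open arc of length $\delta_{k-1}$ are disjoint, so $\Delta$ has variation at most $4$ on $[0,\delta_{k-1})$.

If $x_k=x_{k+1}+r\delta_k$, then
\begin{equation}\label{eqf}
f_k=\sum_{i<r}\Delta(x_{k+1}+i\delta_k).
\end{equation}
Thus $f_k$, as a function of $x_k$, has variation $O(1)$ on each cell $[r\delta_k,(r+1)\delta_k)$. It changes by $O(1)$ from one cell to the next, and there are $a_{k+1}+1$ cells. So $|f_k|\ll a_{k+1}$, and $V(f_k)\ll q_ka_{k+1}\le q_{k+1}$ by Lemma \ref{LmTow}(b).

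Since $D=D(x_k)+\sum_{l<k}f_l$, we have
\[
d_k=f_k-\E(f_k|\cF_{k+1})+\sum_{l<k}\big(\E(f_l|\cF_k)-\E(f_l|\cF_{k+1})\big).
\]
The three assertions follow from Lemma \ref{LmTow}(c) and $\sum_{l<k}q_{l+1}\le4q_k$.
\end{proof}

\subsection{The case of an interval}
We return to $\varphi=\one_{[0,\beta)}-\beta$, and set $\hat B_k=B_k(q_kx_k)$. By Lemma \ref{LmTow}(a), the variable $q_kx_k\in[0,1)$ has a density bounded by $2$, which equals $1$ outside a set of measure $2/A_k$. Recalling that $h_k\le A_k\rho_k$, we get
\begin{equation}\label{eqLaw}
\P(\hat B_k\ne0)\le4\rho_k,\qquad \E\,\Psi(\hat B_k)=\E\,\Psi(B_k(U))+O(L\rho_k)
\end{equation}
for every function $\Psi$ which is $L$-Lipschitz on $[0,h_k]$.

\begin{lemm}\label{LmInt}
There is an $\cF_k$-measurable function $e_k^*$ such that
\[
d_k=\eps_k(\hat B_k-h_k\rho_k)+e_k^*+O(\rho_k),
\]
\[
\E(e_k^*|\cF_{k+1})=0,\qquad |e_k^*|\ll1,\qquad V(e_k^*)\ll q_{k+1}.
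\]
In particular $|d_k|\ll1+h_k$.
\end{lemm}

\begin{proof}
Insert \eqref{eqDelta} in \eqref{eqf} and apply Lemma \ref{LmRes} to both sums. Use also the identity
\[
T_{u,t}(y+s)-T_{u,t}(y)=T_{s,t}(y+u)-T_{s,t}(y).
\]
This gives $f_k=Y_k(q_kz+r/A_k)-Y_k(q_kz)+O(1)$, where $z$ is $x_{k+1}$ or $x_{k+1}+\delta_k$. Now $Y_k$ is $A_k$-Lipschitz, $0\le q_kz<2/A_k$, and $q_kz+r/A_k=q_kx_k+O(1/A_k)$. Hence
\[
f_k=Y_k(q_kx_k)-Y_k(0)+O(1).
\]
By \eqref{eqLaw}, $\E Y_k(q_kx_k)=O(1)$. So Lemma \ref{LmMart} gives $d_k=Y_k(q_kx_k)+O(1)$.

Next, $V(\hat B_k)\ll q_kh_k\ll q_{k+1}\rho_k$. By Lemma \ref{LmTow}(c) and \eqref{eqLaw},
\[
\E(\hat B_k|\cF_{k+1})=h_k\rho_k+O(\rho_k).
\]
The function $e_k^*=d_k-\eps_k\big(\hat B_k-\E(\hat B_k|\cF_{k+1})\big)$ has the required properties.
\end{proof}

\section{Proof of the convergence theorem}\label{ScProof}

We prove Theorem \ref{ThModel}(a). Let $e_k=e_k^*$ for $k\in\cK$, and $e_k=d_k$ for $k\notin\cK$. In both cases $\E e_k=0$ and $|e_k|\ll b^{2/3}$. Define
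\[
\tau^2=\sum_k\E e_k^2,\qquad
g_k=\frac{\E e_k^2}{b^2}+\one_\cK(k)\,\rho_k\min\Big(1,\frac{h_k^2}{b^2}\Big),\qquad
G_n=\sum_{k<n}g_k .
\]
Note that $g_k\ll1$ and $G_\infty<\infty$. Let
\[
\psi_k(\xi)=\exp\Big(-\frac{\xi^2\E e_k^2}{2b^2}\Big)\,\E e^{i\xi Y_k(U)/b},
\]
the second factor being omitted when $k\notin\cK$. The characteristic function of $S/b$ is then $\prod_k\psi_k$.

\subsection{Factorization.}

\begin{lemm}\label{LmFact}
For every $n$, uniformly for $\xi$ in a bounded set,
\[
\E e^{i\xi D/b}=\E e^{i\xi M_n/b}\prod_{k<n}\psi_k(\xi)+O\big(b^{-1/3}(1+G_n)\big).
\]
\end{lemm}

\begin{proof}
Put $\lambda=\xi/b$. Implied constants may depend on the bounded set. We apply Theorem \ref{ThAbs} with $\Pi=e^{i\lambda M_n}$ and $w_k=u_k-1-v_k$, where $u_k$ and $v_k$ are chosen as follows.

If $h_k\le b$, take $u_k=e^{i\lambda d_k}$ and $v_k=i\lambda d_k$. Then $|w_k|\le\lambda^2d_k^2$. Also $\E d_k^2\ll b^2g_k$, by Lemma \ref{LmInt} and \eqref{eqLaw}.

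If $h_k>b$, take $u_k=e^{i\lambda(d_k+\eps_kh_k\rho_k)}$ and $v_k=i\lambda e_k$. By Lemma \ref{LmInt},
\[
|w_k|\ll\one_{\{\hat B_k\ne0\}}+\rho_k+\lambda^2e_k^2 .
\]

In both cases $\|v_k\|_2^2+\|w_k\|_1\ll g_k$ and $V(w_k)\ll q_{k+1}/b$. Since $q_{k+1}/q_l\le2\cdot2^{-(l-k)/2}$ for $l>k$, Lemma \ref{LmTow}(c) gives (H3) with $\eta\ll1/b$. The constant phases in $u_k$ do not affect the conclusion of Theorem \ref{ThAbs}. We obtain
\[
\E e^{i\lambda D}=\E e^{i\lambda M_n}\prod_{k<n}\E e^{i\lambda d_k}+O\big(b^{-1/2}(1+G_n)\big).
\]

All the factors involved have modulus at most $1$, so it now suffices to show that
\begin{equation}\label{eqTerm}
\E e^{i\lambda d_k}=\psi_k(\xi)+O(b^{-1/3}g_k).
\end{equation}
Taylor's formula and the bound $|\lambda e_k|\ll b^{-1/3}$ give
\begin{equation}\label{eqSmall}
\E e^{i\lambda e_k}=e^{-\lambda^2\E e_k^2/2}+O(b^{-1/3}g_k).
\end{equation}
This is \eqref{eqTerm} for $k\notin\cK$. Let $k\in\cK$, and drop the index. Then $|e^{i\lambda e}-1|\ll1/b$. By Lemma \ref{LmInt} and \eqref{eqLaw},
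\begin{align*}
\E e^{i\lambda(d+\eps h\rho)}
&=\E e^{i\lambda e}+\E\big[(e^{i\lambda\eps\hat B}-1)e^{i\lambda e}\big]+O(\rho/b)\\
&=\E e^{i\lambda e}+\E\big[e^{i\lambda\eps B(U)}-1\big]+O(\rho/b)\\
&=\E e^{i\lambda e}\;\E e^{i\lambda\eps B(U)}+O(\rho/b).
\end{align*}
As $h>b^{2/3}$, we have $\rho/b\le b^{-1/3}g$. Together with \eqref{eqSmall}, this proves \eqref{eqTerm}.
\end{proof}

\subsection{Tightness bounds $G_\infty$.}

\begin{lemm}\label{LmDecay}
For each $\kappa\in(0,1]$ there is $c_\kappa>0$ with the following property. For all values of the parameters and all $n\le\infty$, there is $\xi\in[0,\kappa]$ such that
\[
\Big|\prod_{k<n}\psi_k(\xi)\Big|\le e^{-c_\kappa G_n}.
\]
\end{lemm}

\begin{proof}
For a variable $Y$ with independent copy $Y'$, we have
\[
|\E e^{iY}|^2\le\exp\big(-\E[1-\cos(Y-Y')]\big).
\]
Moreover $\kappa^{-1}\int_0^\kappa(1-\cos\xi z)\,d\xi\gg_\kappa\min(1,z^2)$. By \eqref{eqSpread}, the average of $-\ln|\psi_k(\xi)|$ over $[0,\kappa]$ is therefore $\gg_\kappa g_k$. Now sum over $k<n$.
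\end{proof}

Consider a sequence of parameters with $b\to\infty$, along which $D/b$ converges in distribution. By tightness there is $\kappa\in(0,1]$ such that $|\E e^{i\xi D/b}|\ge1/2$ on $[0,\kappa]$ along the whole sequence. Choose $K$ with $e^{-c_\kappa K}\le1/4$.

If $G_\infty>K$, there is $n$ with $K<G_n\le K+O(1)$. Lemmas \ref{LmFact} and \ref{LmDecay} then give $\xi\in[0,\kappa]$ such that
\[
|\E e^{i\xi D/b}|\le\tfrac14+O_K(b^{-1/3}),
\]
which is impossible for large $b$. So $G_\infty$ stays bounded. If instead $S/b$ converges in distribution, the same conclusion follows directly from Lemma \ref{LmDecay} with $n=\infty$.

In either case, letting $n\to\infty$ in Lemma \ref{LmFact} gives
\[
\E e^{i\xi D/b}-\E e^{i\xi S/b}\to0\qquad\text{for every }\xi .
\]
Theorem \ref{ThModel}(a) follows from L\'evy's continuity theorem. \qed

\section{Functions of bounded variation}\label{ScBV}

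We prove the estimate in Theorem \ref{ThBV}. We may assume that $V(\varphi)\le2$ and $\sigma=\sigma_N\ge1$. Constants may depend on $\sup_ka_k$. By Lemma \ref{LmMart}, $|d_k|\ll1$ and $V(d_k)\ll q_{k+1}$.

Let $\lambda=\xi/\sigma$ with $|\xi|\le\sigma$, and take $u_k=e^{i\lambda d_k}$ and $v_k=i\lambda d_k$. Now $V(w_k)\le\lambda^2\|d_k\|_\infty V(d_k)$, so Theorem \ref{ThAbs} applies with $\eta\ll\lambda^2$ and $G\ll\xi^2$. Taylor's formula gives
\[
\E u_k=e^{-\lambda^2\E d_k^2/2}+O(|\lambda|^3\E d_k^2).
\]
Taking $\Pi=e^{i\lambda M_n}$ and letting $n\to\infty$, we find
\[
\big|\E e^{i\xi D/\sigma}-e^{-\xi^2/2}\big|\ll(\xi^2+|\xi|^3)/\sigma .
\]
By Esseen's smoothing inequality \cite[Chapter XVI]{Fe}, the distance between the distribution functions is $O(T^3/\sigma+1/T)$ for $1\le T\le\sigma$. The choice $T=\sigma^{1/4}$ gives the result.

\section{Variances.}\label{ScVar}

\subsection{Variance of the model}
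We prove Theorem \ref{ThModel}(b). For $k\in\cK$ we have $h_k>1$, and
\[
d_k-e_k=Y_k(q_kx_k)+O(\rho_k).
\]
By \eqref{eqLaw}, this variable has $L^1$ norm $O(h_k\rho_k)$ and second moment $\var Y_k(U)+O(h_k\rho_k)$. Since $|e_k|\ll1$, and $h_k\rho_k\ll b^{-2/3}\var Y_k(U)$ by \eqref{eqSpread}, we get
\[
\E d_k^2=\E e_k^2+(1+O(b^{-2/3}))\var Y_k(U).
\]
For $k\notin\cK$ we have $d_k=e_k$. Summing over $k$ gives the claim.

\subsection{Proof of Corollary \ref{CrLind}}
The condition $\sigma\to\infty$ is necessary because $D$ takes its values in a coset of $\Z$. Assume that it holds, and take $b=\sigma$ in Theorem \ref{ThModel}. Then $\var(S/\sigma)\to1$, and we must decide when $S/\sigma$ converges to $\cN(0,1)$.

By \eqref{eqSpread}, we have $|Y_k|\le h_k$ and $\P(|Y_k(U)|\ge h_k/8)\ge\rho_k/8$. So \eqref{eqLind} is equivalent to Lindeberg's condition for the variables $Y_k(U_k)/\sigma$, $k\in\cK$. It is therefore sufficient.

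Conversely, suppose that $S/\sigma$ converges to $\cN(0,1)$. The variances converge, so $(S/\sigma)^2$ is uniformly integrable. By Jensen's inequality, so is the family $(Y_k(U_k)/\sigma)^2$, $k\in\cK$. Suppose that $\var Y_k(U)\gg\sigma^2$ for some $k\in\cK$ along a subsequence. Uniform integrability and \eqref{eqSpread} force $h_k\ll\sigma$. A further subsequence of $Y_k(U)/\sigma$ then converges to a bounded nonconstant variable whose law is a convolution factor of $\cN(0,1)$. This contradicts Cram\'er's theorem that all such factors are normal \cite[Chapter XV]{Fe}.

Hence $\max_{k\in\cK}\var Y_k(U)=o(\sigma^2)$. After splitting $\tau Z$ into small independent normal terms, Feller's converse to Lindeberg's theorem \cite[Chapter XV]{Fe} gives \eqref{eqLind}. \qed

\subsection{Growth of the variance}
We prove the last assertion of Theorem \ref{ThBV}. By Parseval's identity, $\sigma_N^2=F(N\alpha)$, where
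\[
F(y)=\sum_{m\ne0}c_m\sin^2(\pi my),\qquad c_m=\frac{|\hat\varphi(m)|^2}{\sin^2(\pi m\alpha)} .
\]
If $\varphi$ is not an $L^2$ coboundary, then $\sum c_m=\infty$. For a set $E$ of positive measure we have $\int_E\sin^2(\pi my)\,dy\to|E|/2$ as $|m|\to\infty$, so $\int_EF=\infty$. Thus $F=\infty$ almost everywhere.

As $F$ is lower semicontinuous, each set $\{F>K\}$ is open and has full measure. By equidistribution, $\sigma_N^2>K$ on a set of $N$ of density one. A diagonal argument in $K$ finishes the proof. \qed

\appendix
\section{The class $\cL$}

We use two classical facts on sums of independent variables, see \cite{GK,Fe}. The first is Khinchin's theorem: a limit of shifted sums of independent, uniformly negligible variables is infinitely divisible. For the second, put $g(X)=\E\min(1,(X-X')^2)$, with $X'$ an independent copy of $X$. If the $X_i$ are independent and $\sum g(X_i)<\infty$, then $\sum(X_i-c_i)$ converges for suitable constants $c_i$.

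\begin{lemm}\label{LmClass}
The class $\cL$ is the weak closure of the set of finite convolutions of elementary laws.
\end{lemm}

\begin{proof}
Every infinitely divisible law is a weak limit of finite convolutions of affine images of Poisson laws. Poisson laws are limits of binomial laws, and two-point laws are elementary. So $\cL$ is contained in the closure.

For the converse, note first that a weak limit of elementary laws is elementary. This is clear if the underlying intervals have bounded length, and otherwise the limit is a point mass.

Now let $X_j=\sum_iX_{j,i}$ be finite sums of independent variables with elementary laws, completed by zero terms, and suppose that $X_j$ converges in distribution. Denote the characteristic functions of the terms by $\chi_{j,i}$. By tightness, $\prod_i|\chi_{j,i}|^2\ge1/2$ on a fixed neighborhood of $0$, so $\sum_i(1-|\chi_{j,i}|^2)\le\ln2$ there. Integrating, we get $\sum_ig(X_{j,i})\le C$. Reorder the terms so that $g(X_{j,i})\le C/i$.

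Let $\tilde X_{j,i}$ be $X_{j,i}$ minus a median. Since $|\chi_{j,i}(\xi)|\ge|\E e^{i\xi X_j}|$, the variables $\tilde X_{j,i}$ form a tight family. Passing to a subsequence, we may assume that for each $i$ they converge in distribution, as $j\to\infty$, to a variable $W_i$ with elementary law. We take the $W_i$ independent. Then $\sum g(W_i)\le C$, so $W=\sum(W_i-c_i)$ converges for suitable $c_i$.

If $i_j\to\infty$ slowly enough, then $X_j^*=\sum_{i\le i_j}(\tilde X_{j,i}-c_i)$ converges in distribution to $W$. The difference $X_j-X_j^*$ is tight and independent of $X_j^*$. Up to a constant it equals $\sum_{i>i_j}\tilde X_{j,i}$, whose terms are uniformly negligible because $g(X_{j,i})\le C/i_j$. By Khinchin's theorem, it converges along a subsequence to an infinitely divisible law $\nu$. The limit of $X_j$ is the convolution of $\nu$ with the law of $W$, which belongs to $\cL$.
\end{proof}

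\end{document}
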